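\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\lphi}{\underline{\phi}}
\newcommand{\uphi}{\bar{\phi}}
\newcommand{\bL}{\bar{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{\operatorname{Var}}

\title{Exact Thresholds for the Consistency of\\ Bayesian Linear Model Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the posterior probability of the true model tends to one in a Gaussian linear model with a conjugate spike-and-slab prior, unknown error variance and a growing number $p$ of covariates. For $p\le n$ and the class of designs with eigenvalues in a fixed range, we give two conditions that together are necessary and sufficient. The first limits the number of inactive covariates and is necessary for every design in the class. The second limits the smallest coefficient and is the condition for the orthogonal design. Thus correlation costs nothing beyond the smallest eigenvalue, and a suitably tuned posterior attains the information-theoretic boundary for exact recovery. The sufficient conditions extend to $p\gg n$ under a sparse eigenvalue condition, with the same sharp constants. We also settle a conjecture of Shang and Clayton on the admissible growth of $p$ under $g$-priors.
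\end{abstract}

\section{Introduction}

An analyst who regresses a response on a large dictionary of covariates often reports a subset of the dictionary together with its posterior probability. We ask how large the dictionary may be, and how weak the effects may be, if that probability is to concentrate on the correct subset. The data follow
\begin{equation}\label{model}
y=X\beta^0+\epsilon,\qquad \epsilon\sim N(0,\sigma_0^2I_n),
\end{equation}
where $X$ is $n\times p$ and $\beta^0$ has $s$ nonzero and $q=p-s$ zero entries. Under the prior, a variant of that of George and McCulloch (1993), a coefficient is either zero or normal with variance $c\sigma^2$. \emph{Posterior model consistency} (PMC) means that the posterior probability of the support of $\beta^0$ tends to one in probability.

Shang and Clayton (2011), cited below as SC, proved PMC for growing $p$. For well-conditioned designs their main theorem requires $p\log n=o(n)$, $p^{4+\eta}=o(nc)$ for some $\eta>0$, $\|\beta^0\|^2=O(c)$, and a smallest coefficient $\psi$ with $n\psi^2\gg p\log n$. They conjectured that their growth rates for $p$ are optimal, and asked whether the bound on $\|\beta^0\|$ can be weakened or removed.

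Later work reached $p\gg n$; see Shang and Li (2013), Narisetty and He (2014), Castillo {\it et al.} (2015), Yang {\it et al.} (2016), Jiang and Sun (2019) and Rossell (2022). In particular, it is known that the exponent $4+\eta$ can be lowered to $2+\eta$, and that $n\psi^2$ need only be of order $\log p$. For best subset and penalized selection with correlated designs, Guo {\it et al.} (2020) and Zhang {\it et al.} (2026) give conditions that are optimal up to constants. The closest work is Rognon-Vael {\it et al.} (2025), who study an $\ell_0$ criterion and its normalized version with known variance. Let $L$ be the penalty per variable, $\varphi$ a smallest eigenvalue, and $\mu=\sqrt{n\varphi}\,\psi/\sigma_0$. Their sufficient conditions require $L-\log q\to\infty$ and
\begin{equation}\label{rrz}
\mu\ \ge\ \Big(\frac{6}{1-(\log q)/L}\Big)^{1/2}\big(\sqrt{2L}+\sqrt{2\log s}\big).
\end{equation}
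The leading factor exceeds $\sqrt6$ and diverges as $L/\log q\to1$. For orthogonal and certain weakly dependent problems, the boundary for exact recovery is known to be $\mu\sim\sqrt{2\log q}+\sqrt{2\log s}$ (Ji and Jin, 2012; Butucea {\it et al.}, 2018; Gao and Stoev, 2020).

In this paper we close the gap between sufficient and necessary conditions. Let $\omega$ be the prior odds of including a variable and put $L=\log(\sqrt{nc}/\omega)$. Suppose $p\le n$ and $s\log n=o(n)$. Under mild conditions on $c$ and $\omega$, PMC holds throughout the class of designs for which $X^\top X/n$ has eigenvalues in $[\varphi,\bar\varphi]$ \emph{if and only if}
\begin{equation}\label{headline}
q\sqrt{\log(eq)}\,e^{-L}\to0\qquad\text{and}\qquad s\,\Psi(\mu,L)\to0,
\end{equation}
where
\begin{equation}\label{Psi}
\Psi(\mu,L)=E\min\big\{1,\ e^{L-(\mu+G)^2/2}\big\},\qquad G\sim N(0,1).
\end{equation}
For the uniform prior on models the first condition reads $q^2\log(eq)=o(nc)$. When $s\le q$, the second amounts to (\ref{rrz}) with leading factor one. The sufficient half needs no upper eigenvalue bound and also covers $p\gg n$.

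The main difficulty lies with models that exchange true variables for correlated false ones, where a union bound loses a constant factor. We treat all deletions at once through the distance from the projected noise to a single convex set.

Section 2 states the main results, Section 3 treats $g$-priors and the conjecture of SC, and Section 4 concludes. Proofs are in Section 5.

\section{Preliminaries and main results}

A model is a set $\gamma\subset\{1,\ldots,p\}$, and $S$ is the support of $\beta^0$. We write $X_\gamma$ for the corresponding columns and $P_\gamma$ for the projection onto their span. The design is deterministic, $\sigma_0$ and $\nu>0$ are fixed, and everything else may depend on $n$. Limits are taken as $n\to\infty$. The hierarchical model is that of SC:
\begin{equation}\label{prior}
\begin{gathered}
y\mid\beta,\sigma^2\sim N(X\beta,\sigma^2I_n),\qquad 1/\sigma^2\sim\chi^2_\nu,\qquad \gamma\sim\pi,\\
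\beta_j\mid\gamma,\sigma^2\sim N(0,c_j\sigma^2)\ \text{ independently for } j\in\gamma,\qquad \beta_j=0\ \text{ for } j\notin\gamma .
\end{gathered}
\end{equation}
The $c_j$ lie in an interval $[\lphi,\uphi]$, and $\Sigma=\operatorname{diag}(c_j)$. With $Z=(y,X)$ and $N=n+\nu$,
\begin{equation}\label{post}
\pi(\gamma|Z)\propto\pi(\gamma)\det(W_\gamma)^{-1/2}R_\gamma^{-N/2},
\end{equation}
where
\[
W_\gamma=I_n+X_\gamma\Sigma_\gamma X_\gamma^\top,\qquad
R_\gamma=1+\min_b\big\{\|y-X_\gamma b\|^2+b^\top\Sigma_\gamma^{-1}b\big\}.
\]
Let $\Omega_\gamma=\pi(\gamma|Z)/\pi(S|Z)$. PMC is equivalent to $\sum_{\gamma\ne S}\Omega_\gamma\to0$ in probability. It implies the weaker property $\max_{\gamma\ne S}\Omega_\gamma\to0$, which SC also study.

Throughout, the variables added and deleted by $\gamma$ are denoted by
\[
A=\gamma\setminus S,\qquad D=S\setminus\gamma,\qquad k=|A|,\qquad d=|D|.
\]
We read $q\sqrt{\log(eq)}$ as zero when $q=0$. For $L\ge1$, $\mu\ge0$ and $\lambda=\sqrt{2L}$, Lemma \ref{lem:psi} shows that, up to absolute constants,
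\begin{equation}\label{Psiform}
\Psi(\mu,L)\asymp
\begin{cases}
1,&\mu\le\lambda,\\[2pt]
e^{-(\mu-\lambda)^2/2}\Big(\dfrac1{1+\mu-\lambda}+\dfrac1{1+2\lambda-\mu}\Big),&\lambda<\mu\le2\lambda,\\[8pt]
e^{L-\mu^2/4},&\mu>2\lambda .
\end{cases}
\end{equation}

\begin{Assumption}\label{A1}
There is an integer $m$ with $\max(s,1)\le m\le p$ such that $\pi(\gamma)=0$ for $|\gamma|>m$. There are numbers $\ell$ and $L\ge1$ and a constant $C_0$ such that, for all $\gamma$ and all $c_j\in[\lphi,\uphi]$,
\[
\frac{\pi(\gamma)}{\pi(S)}\Big(\frac{\det W_S}{\det W_\gamma}\Big)^{1/2}\le C_0\,e^{-\ell k+Ld}.
\]
\end{Assumption}

Put $\bL=L+\log(ep)$. The remaining assumptions involve a tolerance $\zeta\ge1$ with $\kappa:=\bL/\zeta\to\infty$. The choice $\zeta=1$ gives the exact thresholds, and is the one to keep in mind. A larger $\zeta$ trades precision for range when $p\gg n$.

\begin{Assumption}\label{A2}
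$(s+1)\bL^2=O(n\zeta)+o(n\log(s+1))$, and $\max_{1\le k\le m}k\log^2(ep/k)=O(n\zeta)$.
\end{Assumption}

\begin{Assumption}\label{A3}
There is $\varphi>0$ such that $X_S^\top(I_n-P_B)X_S\ge n\varphi I_s$ for all $B\subset S^c$ with $|B|\le M$, where $M=\min\{q,\ m+\lceil s\kappa^3\rceil\}$.
\end{Assumption}

\begin{Assumption}\label{A4}
$s+\kappa\|\beta^0\|^2/\lphi=O\big(n\min\{1,\varphi\lphi\}\big)$.
\end{Assumption}

\begin{Remark}\label{rem:ass}
\begin{enumerate}[(a).]
\item If $p\le n$, $L=O(\log n)$ and $s\log n=o(n)$, then Assumption \ref{A2} holds with $\zeta=1$. For the first part, consider $s\le\sqrt n$ and $s>\sqrt n$ separately. For the second, note that $k\log^2(ep/k)\le4p/e$. In particular $p=n$ is allowed.
\item If the model size is unrestricted ($m=p$), then $M=q$, and $\varphi$ may be taken to be the quantity $\varphi_{\min}$ of SC, or the smallest eigenvalue of $X^\top X/n$.
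\item When $\zeta=1$ and $\varphi\lphi$ is bounded away from zero, Assumption \ref{A4} allows $\|\beta^0\|^2=O(n\lphi/\bL)$. Assumption 2.7 of SC requires $\|\beta^0\|^2=O(\lphi)$.
\end{enumerate}
\end{Remark}

Assumption \ref{A1} can be checked as follows.

\begin{Proposition}\label{prop}
Suppose that $\pi(\gamma)/\pi(S)\le C_0\omega_+^k\omega_-^{-d}$, that $\pi$ is supported on $|\gamma|\le m$, and that $X_A^\top(I_n-P_S)X_A\ge n\chi I_k$ for all $A\subset S^c$ with $k\le m$. Then Assumption \ref{A1} holds with $\ell=\frac12\log(1+n\chi\lphi)-\log\omega_+$ and any $L\ge1$ such that
\[
L\ge\tfrac12\log\big(1+\uphi\max_{i\in S}\|X_i\|^2\big)-\log\omega_- .
\]
\end{Proposition}

\begin{Theorem}\label{thm:suff}
Let Assumptions \ref{A1}--\ref{A4} hold. Let $\mu_i$, $i\in S$, be numbers with $0\le\mu_i\le\sqrt{n\varphi}\,|\beta_i^0|/\sigma_0$, all equal unless $M=q$. If, for every constant $C$,
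\begin{equation}\label{suff}
e^{C\zeta}\Big\{q\sqrt{\log(eq)}\,e^{-\ell}+\sum_{i\in S}\Psi(\mu_i,L)\Big\}\to0,
\end{equation}
then $\inf_{c_1,\ldots,c_p\in[\lphi,\uphi]}\pi(S|Z)\to1$ in probability.
\end{Theorem}

For $\zeta=1$ the factor $e^{C\zeta}$ plays no role. The null model $s=0$ is included.

\begin{Remark}
Theorem \ref{thm:suff} contains Theorem 2.2 of SC. Under their assumptions, Proposition \ref{prop} applies with $\omega_\pm=1$, $\chi\asymp n^{-\delta}$ and $L=O(\log n)$, and $\varphi$ is a constant. They also assume $n\min(1,\psi^2)\gg p\log n$ and $s\psi^2\le\|\beta^0\|^2=O(\lphi)$. This gives Assumption \ref{A4} and $s\Psi(\mu,L)\le se^{L-\mu^2/4}\to0$. Hence PMC holds as soon as $p^2\log p=o(n^{1-\delta}\lphi)$. SC require $p^{4+\eta}=o(n^{1-\delta}\lphi)$ for PMC, and $p^{2+\eta}=o(n^{1-\delta}\lphi)$ even for $\max_{\gamma\ne S}\Omega_\gamma\to0$.
\end{Remark}

The next theorem is a converse. It applies to an individual design, and does not require $p\le n$.

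\begin{Theorem}\label{thm:nec}
Let $p\to\infty$ and $\pi(\gamma)\propto\omega^{|\gamma|}I(|\gamma|\le m)$ with $m\ge\min(s+1,p)$. Suppose that $\lphi$ is bounded away from zero, $\uphi=O(\lphi)$, $L:=\log(\sqrt{n\lphi}/\omega)\ge1$, and $\bL(\bL+s+\|\beta^0\|^2/\lphi)=O(n)$. Suppose also that the eigenvalues of all the matrices $X_{S\cup\{j\}}^\top X_{S\cup\{j\}}/n$ lie in a fixed compact subset of $(0,\infty)$. If $\sup_{c_1,\ldots,c_p\in[\lphi,\uphi]}\pi(S|Z)\to1$ in probability, then the following hold.
\begin{enumerate}[(a).]
\item $q\sqrt{\log(eq)}\,e^{-L}\to0$, provided that the correlation matrix $\Gamma$ of the variables $X_j^\top(I_n-P_S)\epsilon$, $j\notin S$, has operator norm $O(q^{1-\alpha})$ for some $\alpha\in(0,1]$.
\item $\sum_{i\in S}\Psi(\mu_i^*,L)\to0$, where $\mu_i^*=|\beta_i^0|\,\|(I_n-P_{S\setminus\{i\}})X_i\|/\sigma_0$.
\end{enumerate}
\end{Theorem}

Together the two theorems give the exact threshold.

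\begin{Corollary}\label{cor:iff}
Let $p\le n$, $p\to\infty$, $s\log n=o(n)$ and $\pi(\gamma)\propto\omega^{|\gamma|}$. Suppose that $\lphi$ is bounded away from zero, $\uphi=O(\lphi)$, and $L=\log(\sqrt{n\lphi}/\omega)$ satisfies $1\le L=O(\log n)$. Fix $0<\varphi\le\bar\varphi$, and let $\psi>0$ and $b_n$ satisfy $s\psi^2\le b_n=O(n\lphi/\log n)$. Consider all sequences $(X,\beta^0)$ such that $X^\top X/n$ has eigenvalues in $[\varphi,\bar\varphi]$, and $\beta^0$ has $s$ nonzero entries, each at least $\psi$ in absolute value, with $\|\beta^0\|^2\le b_n$.
\begin{enumerate}[(a).]
\item PMC holds for all these sequences if and only if (\ref{headline}) holds with $\mu=\sqrt{n\varphi}\,\psi/\sigma_0$.
\item If the first condition in (\ref{headline}) fails, then PMC holds for none of them.
\item For any one such sequence with $X^\top X=n\varphi I_p$, PMC holds if and only if the first condition in (\ref{headline}) holds and $\sum_{i\in S}\Psi(\sqrt{n\varphi}\,|\beta_i^0|/\sigma_0,L)\to0$.
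\end{enumerate}
\end{Corollary}

For the posterior probability, then, $L-\log q\to\infty$ is not enough. When $q\to\infty$ the exact requirement is $L-\log q-\frac12\log\log q\to\infty$.

\begin{Remark}\label{rem:opt}
In Corollary \ref{cor:iff}, let $s\to\infty$ and $s\le q$, and tune $\omega$ so that $L=\log p+\log\log p$. This uses neither $s$, $\sigma_0$ nor $\psi$. By (\ref{Psiform}), PMC holds over the whole class whenever
\[
\mu\ge\sqrt{2\log q}+\sqrt{2\log s}+\eta
\]
for a fixed $\eta>0$. Indeed $\lambda=\sqrt{2\log q}+o(1)$, and $s\Psi$ is at most a constant times $se^{-(\mu-\lambda)^2/2}$ if $\mu\le2\lambda$, and at most $se^{-L}$ otherwise.

If $+\eta$ is replaced by $-\eta$, no procedure is consistent over the class at that signal level. The argument is standard. Take $X^\top X=n\varphi I_p$, $S$ uniformly distributed, and all nonzero coefficients equal to $\psi$. The best rule selects the $s$ largest values of $X_j^\top y$. It succeeds only if $\mu+\min_{i\le s}G_i>\max_{j\le q}G_j'$ for independent standard normals, and these extremes are $-\sqrt{2\log s}+o_p(1)$ and $\sqrt{2\log q}+o_p(1)$.
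\end{Remark}

Theorem \ref{thm:suff} with $\zeta=1$ already allows $p\gg n$, using sparse eigenvalues of order $m+s\bL^3$. The following version gives up the lower-order terms and reaches the usual range $m\log p=o(n)$.

\begin{Corollary}\label{cor:high}
Let $p\to\infty$, $s\ge1$ and $m\log p=o(n)$, and fix $\eta>0$. Let Assumption \ref{A1} hold with $(1+\eta)\log p\le\ell\le L=O(\log p)$. Suppose that the inequality in Assumption \ref{A3} holds for $|B|\le m+K_ns$, where $K_n\to\infty$ arbitrarily slowly. Suppose also that $\varphi\lphi$ is bounded away from zero and $\|\beta^0\|^2=o(n\lphi)$. Then PMC holds, uniformly in the $c_j$, if
\[
\sqrt{n\varphi}\,\min_{i\in S}|\beta^0_i|/\sigma_0\ \ge\ (1+\eta)\big(\sqrt{2L}+\sqrt{2\log s}\big).
\]
\end{Corollary}

By Theorem \ref{thm:nec}(b), the last factor $1+\eta$ cannot be replaced by $1-\eta$. When the model size is restricted, our $\varphi$ involves somewhat larger sets than the constant of Rognon-Vael {\it et al.} (2025). When all subsets are candidates, the two constants coincide.

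\begin{Remark}
Neither the bound on $\|\beta^0\|$ nor the bound on $s$ can simply be deleted. Take $X^\top X=nI_p$, the uniform prior and $c_j=1$.
\begin{enumerate}[(a).]
\item Let $S=\{1,2\}$ and let $\beta_2^0\to\infty$ with everything else fixed. Then $R_S\to\infty$ while $R_{\{2\}}-R_S$ does not change, so $\Omega_{\{2\}}\to\sqrt{1+n}$. Thus PMC fails if $\beta_2^0$ grows fast enough, however large $\psi=|\beta^0_1|$ is.
\item Let $s\le n/2$ and $x=s\log n/n\to\infty$, and let all nonzero coefficients equal $\psi$, with $n\psi^2=O(\log n)$. Then $R_\emptyset/R_S=O_p(x)$, so $\log\Omega_\emptyset\ge nx/2-(N/2)\log O_p(x)\to\infty$. No signal with $\mu=O(\sqrt{\log n})$ then suffices.
\end{enumerate}
\end{Remark}

\section{Generalizations to $g$-prior settings}

Now let all $c_j$ equal $c$, and give $c$ a prior $g$. Write $\Omega_\gamma(c)$ for the odds at fixed $c$. By Bayes' formula,
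\begin{equation}\label{mix}
\Omega_\gamma=\int\Omega_\gamma(c)\,\pi(dc\mid S,Z),
\end{equation}
where the mixing distribution is the posterior of $c$ under the true model. The upper and lower bounds on the odds in Theorems \ref{thm:suff} and \ref{thm:nec} are uniform in $c$. Both theorems therefore carry over to any $g$ supported in $[\lphi,\uphi]$.

Theorem 3.1 of SC concerns the following setting: $1\le s=O(1)$, $\|\beta^0\|=O(1)$, the nonzero coefficients are at least of order $n^{-1/4}\sqrt{\log n}$, the eigenvalues of $X^\top X/n$ lie in a fixed compact subset of $(0,\infty)$, and $p\asymp n^r$. It asserts that $\max_{\gamma\ne S}\Omega_\gamma\to0$ for $r<1/2$ if $g$ has compact support in $(0,\infty)$, and that PMC holds for $r<1/4$ if $g$ is any proper prior. Their Remark 3.2 conjectures that the first conclusion fails for every $r>1/2$ and the second for every $r>1/4$.

\begin{Theorem}\label{thm:g}
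Consider the setting just described, with $0<r\le1$ and the uniform prior on models.
\begin{enumerate}[(i)]
\item Let $g$ be supported in a fixed compact subset of $(0,\infty)$. Then PMC holds if and only if $r<1/2$. If $r>1/2$, then $\max_{\gamma\ne S}\Omega_\gamma\to\infty$ in probability.
\item Let $g$ be uniform on $[0,1]$, $X^\top X=nI_p$ and $s=3$, and let the nonzero coefficients equal $n^{-1/4}\sqrt{\log n}$. If $r>1/4$, then $\pi(S|Z)\to0$ in probability.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The first half of the conjecture is therefore true. The second half is false as stated, because PMC holds for $1/4<r<1/2$ whenever $g$ has compact support in $(0,\infty)$. Part (ii) shows that the exponent $1/4$ nevertheless cannot be raised for all proper $g$ at once. Weak signals can draw the posterior of $c$ towards zero, where the penalty for adding a variable is smaller.
\end{Remark}

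\section{Conclusion}

For $p\le n$ and $s\log n=o(n)$, the two conditions in (\ref{headline}) characterize PMC over the class of well-conditioned designs, and the orthogonal design is least favourable. The same constants suffice when $p\gg n$. The bound of SC on $\|\beta^0\|^2$ can be relaxed by a factor $n/\log n$, but cannot be removed.

Two questions remain. For a single correlated design, the necessary and the sufficient signal conditions use $\mu_i^*$ and $\mu_i$, which may differ by a constant factor. Also, for the weaker property $\max_{\gamma\ne S}\Omega_\gamma\to0$ we have located the critical exponent of $p$ but not the logarithmic factors.

\section{Appendix: proofs}

We divide $y$, $\beta^0$ and $\epsilon$ by $\sigma_0$, and write $\beta$ for the rescaled $\beta^0$. Then $\epsilon\sim N(0,I_n)$, the constant $1$ in $R_\gamma$ becomes $\sigma_0^{-2}$, and (\ref{post}) is unchanged. By changing signs of columns we may assume that $\beta_i>0$ for $i\in S$. For $A\subset S^c$ we put $T=S\cup A$ and $Q_A=P_T-P_S$, a projection of rank at most $k$. Inequalities are claimed for large $n$. We read $k\log(eq/k)$ as $0$ for $k=0$, and $d^{d/2}$ as $1$ for $d=0$.

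\medskip\noindent{\bf Proof of Proposition \ref{prop}.}
Adding $j$ to $\gamma$ multiplies $\det W_\gamma$ by $1+c_jX_j^\top W_\gamma^{-1}X_j$. Since $I_n-P_\gamma\le W_\gamma^{-1}\le I_n$,
\begin{equation}\label{det}
1+c_j\|(I_n-P_\gamma)X_j\|^2\le\frac{\det W_{\gamma\cup\{j\}}}{\det W_\gamma}\le1+c_j\|X_j\|^2 .
\end{equation}
Pass from $S$ to $T$ one variable at a time. Each step multiplies the determinant by at least $1+n\chi\lphi$. Then delete the variables in $D$, using the upper bound in (\ref{det}).\qed

\begin{Lemma}\label{lem:psi}
Let $L\ge1$, $\mu\ge0$, $a=\max(\lambda,\mu/2)$ and $w=\exp\{L+a^2/2-a(\mu+G)\}$. Then (\ref{Psiform}) holds and $\Psi\le e^{L-\mu^2/4}$. Moreover, for an absolute constant $C$ and some $\theta\in[0,1]$,
\[
E\min(1,w)\le C\Psi,\qquad Ew^\theta\le C\lambda\Psi .
\]
\end{Lemma}

\noindent{\bf Proof.}
Let $\Psi^*$ be the right side of (\ref{Psiform}) and $\xi=\mu-\lambda$. Recall that the normal tail satisfies $\bar\Phi(x)\asymp e^{-x^2/2}/(1+x)$ for $x\ge0$. We have $Ee^{L-(\mu+G)^2/2}=2^{-1/2}e^{L-\mu^2/4}$, which gives $\Psi\le e^{L-\mu^2/4}$. Since $x^2/2\ge ax-a^2/2$, we also have $\Psi\le E\min(1,w)$.

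If $\mu\le\lambda$, take $\theta=0$. If $\mu>2\lambda$, take $\theta=1$, for which $Ew=\Psi^*$. In the remaining case $w=e^{-\lambda(\xi+G)}$, so
\[
E\min(1,w)=\bar\Phi(\xi)+e^{\lambda^2/2-\lambda\xi}\bar\Phi(\lambda-\xi)\le C\Psi^*,\qquad Ew^{\xi/\lambda}=e^{-\xi^2/2}\le(1+\lambda)\Psi^* .
\]
It remains to show $\Psi\ge\Psi^*/C$. Integrating over $|\mu+G|\le\lambda$ and over $\mu+G>\lambda$ gives
\[
\Psi\ge\Pr(\xi_+\le G\le\xi_++1)+2^{-1/2}e^{L-\mu^2/4}\,\bar\Phi\big((2\lambda-\mu)/\sqrt2\big).
\]
The bound follows in each of the three cases, because $L-\mu^2/4-(2\lambda-\mu)^2/4=-\xi^2/2$.\qed

\medskip
For $B\subset S^c$ satisfying the inequality of Assumption \ref{A3}, define
\[
V_B=(I_n-P_B)X_S\{X_S^\top(I_n-P_B)X_S\}^{-1}.
\]
Its columns lie in the span of $X_{S\cup B}$, and
\begin{equation}\label{dual}
X_S^\top V_B=I_s,\qquad X_B^\top V_B=0,\qquad \|V_Bu\|^2\le\|u\|^2/(n\varphi).
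\end{equation}
The two identities determine $V_B$ within that span. Hence $P_{S\cup B}V_{B'}=V_B$ for $B\subset B'$, and
\begin{equation}\label{pyth}
\|(V_{B'}-V_B)u\|^2=\|V_{B'}u\|^2-\|V_Bu\|^2 .
\end{equation}
Put $R^*=\sigma_0^{-2}+\beta^\top\Sigma^{-1}\beta+\|\epsilon\|^2$ and $h_A=V_A\Sigma_S^{-1}\beta_S$. Then $P_Sh_A=h_\emptyset$ and $\|h_A\|^2\le H^2:=\|\beta\|^2/(n\varphi\lphi^2)$.

\begin{Lemma}\label{lem:ridge}
If $b$ is supported on $T$ and $u=b-\beta$, then
\begin{equation}\label{ridge}
\sigma_0^{-2}+\|y-Xb\|^2+b^\top\Sigma^{-1}b=R^*-2\ip{\epsilon-h_A}{Xu}+\|Xu\|^2+u^\top\Sigma^{-1}u .
\end{equation}
Consequently, for every vector $v$ orthogonal to $X_\gamma$,
\begin{equation}\label{Rlow}
R_\gamma\ge R^*-\|P_T(\epsilon-h_A-v)\|^2+2\ip{v}{X\beta},
\end{equation}
and
\begin{equation}\label{RS}
0\le R_S-R^*+\|P_S(\epsilon-h_\emptyset)\|^2\le\|P_S(\epsilon-h_\emptyset)\|^2/(n\varphi\lphi).
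\end{equation}
\end{Lemma}

\noindent{\bf Proof.}
By (\ref{dual}), $\ip{h_A}{Xu}=u^\top\Sigma^{-1}\beta$, and (\ref{ridge}) follows by expanding the squares. If $b$ is supported on $\gamma$, then $\ip{v}{Xu}=-\ip{v}{X\beta}$. The right side of (\ref{ridge}) is therefore at least
\[
R^*-2\ip{\epsilon-h_A-v}{Xu}+\|Xu\|^2+2\ip{v}{X\beta}.
\]
Minimizing over the span of $X_T$ gives (\ref{Rlow}), and also the left inequality in (\ref{RS}). For the right inequality, take $u$ supported on $S$ with $Xu=P_S(\epsilon-h_\emptyset)$.\qed

\medskip
For a fixed $t\ge1$, let
\[
\mathcal E_0=\big\{\,\big|\|\epsilon\|^2-n\big|\le t\sqrt n,\ \ \|P_S\epsilon\|^2\le ts\,\big\}.
\]
Then $\Pr(\mathcal E_0)\ge1-3/t$. Since $\|(I_n-P_S)\epsilon\|^2\le R_S\le R^*$, on $\mathcal E_0$ we have
\begin{equation}\label{RSn}
|R_S-n|\le t\sqrt n+ts+\sigma_0^{-2}+\|\beta\|^2/\lphi .
\end{equation}

The next two lemmas are under the hypotheses of Theorem \ref{thm:suff}. Replacing each $\mu_i$ by $\min(\mu_i,4\sqrt{\bL})$ adds at most $se^{L-4\bL}\le e^{-3\bL}$ to the sum in (\ref{suff}). We may therefore assume $\mu_i\le4\sqrt{\bL}$, so that
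\[
a_i:=\max(\lambda,\mu_i/2)\le2\sqrt{\bL}.
\]
For $D\subset S$, let $a_D\in\mathbb R^S$ have entries $\sqrt{n\varphi}\,a_iI(i\in D)$.

The following lemma is needed only when $M<q$. It is an energy-increment argument of the kind used for weak regularity lemmas (Frieze and Kannan, 1999).

\begin{Lemma}\label{lem:pin}
For each nonempty $D\subset S$ there is $B_D\subset S^c$ such that, for all $A\subset S^c$ with $k\le m$,
\[
|B_D\cup A|\le M,\qquad \|(V_{B_D\cup A}-V_{B_D})a_D\|^2\le4\bL k/\kappa^2 .
\]
The set $B_D$ is the same for all $D$ with $d\le\kappa$, and the same for all $D$ if $M=q$.
\end{Lemma}

\noindent{\bf Proof.}
If $M=q$, take $B_D=S^c$. Otherwise $M=m+\lceil s\kappa^3\rceil$, and the $a_i$ have a common value $a$. Let $1_D$ be the indicator vector of $D$.

For $d>\kappa$, let $B_D$ maximize $n\varphi\|V_B1_D\|^2-\kappa^{-2}|B|$ over $|B|\le M$. The first term lies in $[0,d]$, so comparison with $B=\emptyset$ gives $|B_D|\le d\kappa^2\le s\kappa^3$. Thus $B_D\cup A$ is a competitor, and (\ref{pyth}) gives
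\begin{equation}\label{pinb}
n\varphi\|(V_{B_D\cup A}-V_{B_D})1_D\|^2\le k/\kappa^2 .
\end{equation}

For $d\le\kappa$, let $B_D$ be one fixed maximizer of $n\varphi\|V_B\|_F^2-\kappa^{-3}|B|$, where $\|\cdot\|_F$ is the Frobenius norm. In the same way, $|B_D|\le s\kappa^3$ and $n\varphi\|V_{B_D\cup A}-V_{B_D}\|_F^2\le k/\kappa^3$. Since $\|1_D\|^2\le\kappa$, (\ref{pinb}) holds again. Multiply it by $a^2\le4\bL$.\qed

\medskip
Put $v_D=V_{B_D}a_D$, so that $\|v_D\|^2\le\sum_{i\in D}a_i^2$. For $x\in\mathbb R^n$ and a constant $C_1\ge0$, define
\[
Y_D(x)=\sum_{i\in D}(2a_i\mu_i-a_i^2)+2\ip{v_D}{x},\qquad
F(x)=\sum_{\emptyset\ne D\subset S}d^{d/2}e^{C_1\zeta d}\,e^{Ld-Y_D(x)/2},
\]
and set $v_\emptyset=0$, $Y_\emptyset=0$. The function $F$ is convex and does not involve the $c_j$.

\begin{Lemma}\label{lem:F}
For every constant $C_1$, $F(\epsilon)\to0$ in probability.
\end{Lemma}

\noindent{\bf Proof.}
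Write $w_D=e^{Ld-Y_D(\epsilon)/2}$, $w_i=w_{\{i\}}$ and $\bar\Psi=\sum_{i\in S}\Psi(\mu_i,L)$. The variable $\ip{v_{\{i\}}}{\epsilon}$ is distributed as $a'G$ with $0\le a'\le a_i$, and $e^{-a'G}\le\max(e^{a_iG},e^{-a_iG})$. Lemma \ref{lem:psi} therefore gives $E\min(1,w_i)\le C\Psi(\mu_i,L)$. By (\ref{suff}), $J=e^{C_1\zeta}\sum_iw_i\to0$ in probability.

If $d\le\kappa$ or $M=q$, then $w_D=\prod_{i\in D}w_i$. These sets contribute at most
\[
\sum_{d\ge1}d^{d/2}J^d/d!\le\sum_{d\ge1}(eJ)^d
\]
to $F(\epsilon)$, and this tends to zero in probability.

For the other sets, $d>\kappa$ and the $\mu_i$ are equal. Since $\|v_D\|^2\le a^2d$, Lemma \ref{lem:psi} gives
\[
E\min(1,w_D)\le Ew_D^\theta\le(Ew^\theta)^d\le(C\lambda\bar\Psi/s)^d .
\]
Let $F'$ be their contribution. Using $\binom sd\le(es/d)^d$ and $\lambda/\sqrt d\le\sqrt{2\bL/\kappa}=\sqrt{2\zeta}$, we obtain
\[
E\min(1,F')\le\sum_{d\ge1}\big(Ce^{C_1\zeta}\sqrt\zeta\,\bar\Psi\big)^d\to0.\qed
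\]

\medskip\noindent{\bf Proof of Theorem \ref{thm:suff}.}
Fix $t\ge1$ and $\delta\in(0,1)$. Constants $C$ may depend on $t$, $\sigma_0$, $\nu$ and the constants in the assumptions. They do not depend on $n$, $\gamma$, the $c_j$, $\delta$ or $C_1$. The value of $C_1$ is fixed in Step 3.

By Assumption \ref{A2} and the concavity of $\log(1+x)$,
\begin{equation}\label{sizes}
\kappa^2\le\kappa\bL\le Cn,\qquad s\bL=o(n),\qquad d\bL^2/n\le C\zeta+o(1)\log(d+1)\quad(d\le s).
\end{equation}
By Assumption \ref{A4}, (\ref{RSn}) and (\ref{sizes}), on $\mathcal E_0$,
\begin{equation}\label{basic}
H^2\le C/\kappa,\qquad |N/R_S-1|\le C/\kappa,\qquad \|P_S(\epsilon-h_\emptyset)\|^2/(n\varphi\lphi)\le C .
\end{equation}

\emph{Step 1: the convex set.}
Let $K=\{x:F(x)\le\delta\}$. This set is closed and convex, every $Y_D$ is nonnegative on it, and $\Pr(\epsilon\in K)\to1$ by Lemma \ref{lem:F}. For $A\subset S^c$ define
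\[
\rho_A=\inf\{\|z\|:\ z\perp X_T,\ P_T\epsilon+z\in K\},\qquad \Delta_A=\|Q_A\epsilon\|^2+\rho_A^2 .
\]
If $\epsilon\in K$, the infimum is attained at some $z_A$, and we put $x_A=P_T\epsilon+z_A\in K$. The point $x_A$ does not depend on $D$.

Both $\rho_A$ and $Q_A\epsilon$ are functions of $P_T\epsilon$. Given $P_T\epsilon$, the vector $(I_n-P_T)\epsilon$ is standard normal in the orthogonal complement of $X_T$. The event $\epsilon\in K$ requires it to lie in a convex set at distance $\rho_A$ from the origin. For $\rho_A>0$, such a set lies in a half-space at the same distance. Hence $\Pr(\epsilon\in K\mid P_T\epsilon)\le e^{-\rho_A^2/2}$, which gives
\begin{equation}\label{key}
E\big[I(\epsilon\in K)\,e^{\rho_A^2/2}\ \big|\ P_T\epsilon\big]\le1 .
\end{equation}

Put $t_k=8k\log(eq/k)+t$. By (\ref{key}) and Markov's inequality,
\[
\Pr(\epsilon\in K,\ \Delta_A>t_k)\le e^{-t_k/4}Ee^{\|Q_A\epsilon\|^2/4}\le2^{k/2}e^{-t_k/4}.
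\]
Since $\binom qk\le(eq/k)^k$, the sum over all $A$ is at most $e^{-t/4}\sum_{k\ge0}(\sqrt2/e)^k\le3e^{-t/4}$. Therefore the event
\[
\mathcal E=\mathcal E_0\cap\{\epsilon\in K\}\cap\{\Delta_A\le t_k\text{ for all }A\}
\]
has probability at least $1-3/t-3e^{-t/4}-o(1)$. We work on $\mathcal E$ with $\gamma\ne S$ and $|\gamma|\le m$. Note that $t_k\le C\bL(k+d)$.

\emph{Step 2: comparison of residual sums.}
Let $v=V_{B_D\cup A}a_D$, with $v=0$ if $D=\emptyset$. By (\ref{dual}),
\[
v\perp X_\gamma,\qquad \ip{v}{X\beta}\ge\sum_{i\in D}a_i\mu_i,\qquad \|v\|^2\le\sum_{i\in D}a_i^2\le4\bL d .
\]
Subtract (\ref{Rlow}) from (\ref{RS}) and use (\ref{basic}) to get
\[
R_S-R_\gamma\le C+\|Q_A(\epsilon-h_A)\|^2+2\ip{v}{h_A}-2\ip{v}{P_T\epsilon}+\|P_Tv\|^2-2\ip{v}{X\beta}.
\]
The terms involving $h_A$ are at most $H^2+2H\sqrt{t_k}+2H\|v\|\le C\zeta(k+d)$. Since $z_A\perp X_T$, we have $2\ip{v}{z_A}\le\|(I_n-P_T)v\|^2+\rho_A^2$. Hence
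\[
-2\ip{v}{P_T\epsilon}+\|P_Tv\|^2\le-2\ip{v}{x_A}+\|v\|^2+\rho_A^2 .
\]
Finally, $v-v_D\perp X_S$ by (\ref{dual}), so Lemma \ref{lem:pin} gives
\[
|\ip{v-v_D}{x_A}|=|\ip{v-v_D}{Q_A\epsilon+z_A}|\le2\sqrt{\bL k\,t_k}\big/\kappa\le C\zeta(k+d).
\]
Combining these bounds,
\begin{equation}\label{comp}
R_S-R_\gamma\le U:=\Delta_A-Y_D'+C\zeta(k+d),\qquad Y_D'=\min\{Y_D(x_A),4\bL d\}\ge0 .
\end{equation}

\emph{Step 3: models with few added variables.}
Call $k$ \emph{small} if $k\{\log(eq/k)+\zeta\}\le\tau n$, and \emph{large} otherwise. Here $\tau>0$ is a constant chosen so that $U/R_S\le1/2$ for all small $k$. This is possible because $R_S\sim n$ and $\zeta d\le s\bL=o(n)$.

For $x\le1/2$ we have $-\log(1-x)\le x+x^2$. Also $|U|\le C\bL(k+d)$. Hence, for small $k$, (\ref{basic}) gives
\[
\frac N2\log\frac{R_S}{R_\gamma}\le\frac U2+C\zeta(k+d)+\frac{CU^2}{n}.
\]
By Assumption \ref{A2}, (\ref{sizes}) and $\zeta k\le\tau n$,
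\[
\frac{U^2}n\le\frac Cn\big\{k^2\log^2(eq/k)+\zeta^2k^2+\bL^2d^2+1\big\}\le C\zeta(k+d)+o(1)\,d\log(d+1).
\]
With Assumption \ref{A1}, this yields
\begin{equation}\label{odds}
\Omega_\gamma\le C_0\,e^{(C\zeta-\ell)k+\Delta_A/2}\cdot d^{d/2}e^{C\zeta d}e^{Ld-Y_D'/2}.
\end{equation}
The constant $C$ here does not depend on $C_1$, and we take $C_1$ equal to it.

Fix $A$ and sum the factor after the dot in (\ref{odds}) over $D\ne\emptyset$. Since $es\,e^{L-2\bL}\le e^{-\bL}$ and $\zeta=o(\bL)$, the sum is at most
\[
F(x_A)+\sum_{d\ge1}\big(es\,e^{C_1\zeta+L-2\bL}\big)^d\le2\delta .
\]
The total odds of the models with small $k$ are thus at most
\[
\Xi=2C_0\delta\,e^{\Delta_\emptyset/2}+3C_0\sum_{A\ne\emptyset}e^{(C_1\zeta-\ell)k}e^{\Delta_A/2},
\]
which does not involve the $c_j$.

By (\ref{key}), $E[I_{\mathcal E}e^{\Delta_\emptyset/2}]\le1$. For $k\ge1$ put $\theta=k/t_k\le1$. Then (\ref{key}) gives
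\begin{align*}
E[I_{\mathcal E}e^{\Delta_A/2}]&\le E\big[e^{\|Q_A\epsilon\|^2/2}I(\|Q_A\epsilon\|^2\le t_k)\big]\\
&\le e^{\theta t_k/2}Ee^{(1-\theta)\|Q_A\epsilon\|^2/2}\le(et_k/k)^{k/2}\le\{C\log(eq)\}^{k/2}.
\end{align*}
By (\ref{suff}), therefore,
\begin{equation}\label{Xi}
E[I_{\mathcal E}\Xi]\le2C_0\delta+3C_0\sum_{k\ge1}\big\{Ce^{C_1\zeta-\ell}q\sqrt{\log(eq)}\big\}^k=2C_0\delta+o(1).
\end{equation}

\emph{Step 4: models with many added variables.}
Let $k\le m$ be large. If $\log(eq/k)>\zeta$, then $k\log(eq/k)>\tau n/2$, and Assumption \ref{A2} gives $\log(eq/k)\le C\zeta$. So in all cases
\begin{equation}\label{large}
\log(eq/k)\le C\zeta,\qquad n\le C\zeta k .
\end{equation}
We use $R_S\le2n$ and $R_\gamma\ge\sigma_0^{-2}+\|(I_n-P_T)\epsilon\|^2$.

If $k>3n/4$, then $(R_S/R_\gamma)^{N/2}\le(2n\sigma_0^2)^{N/2}\le k!$.

If $k\le3n/4$, then $\|(I_n-P_T)\epsilon\|^2$ is $\chi^2_{n'}$ with $n'\ge n/5$. Recall the Chernoff bound $\Pr(\chi^2_{n'}\le xn')\le(ex)^{n'/2}$ for $0<x\le1$. With $x=e^{-1}(eq/k)^{-20k/n}$, this probability is at most $(eq/k)^{-2k}$. Its sum over all such $A$ is at most $\sum_{k\ge n/(C\zeta)}e^{-k}$, which tends to zero because $n/\zeta\to\infty$. Outside this exceptional event, (\ref{large}) gives
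\[
(R_S/R_\gamma)^{N/2}\le(10e)^n(eq/k)^{20k}\le e^{C\zeta k}.
\]

Also $\sum_De^{Ld}\le e^{s(L+1)}\le e^{C\zeta k}$, by (\ref{sizes}) and (\ref{large}). The total odds of the models with large $k$ are therefore at most
\[
C_0\sum_{k\ge1}\binom qk\,k!\,e^{(C\zeta-\ell)k}\le C_0\sum_{k\ge1}\big(qe^{C\zeta-\ell}\big)^k\to0 .
\]

Combining this with (\ref{Xi}) and Markov's inequality, for every $\eta>0$,
\[
\limsup_n\Pr\Big(\sup_{c_1,\ldots,c_p}\sum_{\gamma\ne S}\Omega_\gamma>\eta\Big)\le3/t+3e^{-t/4}+4C_0\delta/\eta .
\]
Let $\delta\to0$ and $t\to\infty$.\qed

\medskip\noindent{\bf Proof of Theorem \ref{thm:nec}.}
We work on $\mathcal E_0$, with $\varphi$ equal to the lower eigenvalue bound. The hypotheses and (\ref{RSn}) give $H^2\le C/\bL$ and $|N/R_S-1|\le C/\bL$. They also give $u^\top\Sigma^{-1}u\le C\|Xu\|^2/n$ for $u$ supported on any $S\cup\{j\}$. Fix a constant $C'\ge4$, on which $C$ may depend.

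\emph{Adding one variable.} For $j\notin S$, let $G_j$ be the standardized version of $X_j^\top(I_n-P_S)\epsilon$, and suppose $G_j^2\le C'\bL$. In (\ref{ridge}) take $A=\{j\}$ and $Xu=P_T(\epsilon-h_A)$. Then $u^\top\Sigma^{-1}u\le C(s+\bL)/n\le C$. By (\ref{RS}),
\[
R_S-R_T\ge\|Q_A(\epsilon-h_A)\|^2-C\ge G_j^2-2H|G_j|-C\ge G_j^2-C .
\]
Using $\log(R_S/R_T)\ge(R_S-R_T)/R_S$ and (\ref{det}), we obtain, uniformly in $c_1,\ldots,c_p$,
\begin{equation}\label{add}
\Omega_{S\cup\{j\}}\ge C^{-1}e^{-L+G_j^2/2}\qquad\text{if }G_j^2\le C'\bL .
\end{equation}

\emph{Deleting one variable.} For $i\in S$, let $f_i$ be the $i$th column of $V_\emptyset$ scaled to unit length, and put $G_i=\ip{f_i}{\epsilon}$. That column has length $1/\|(I_n-P_{S\setminus\{i\}})X_i\|$. So, for $u$ supported on $S$, the constraint $u_i=-\beta_i$ is equivalent to $\ip{f_i}{Xu}=-\mu_i^*$. In (\ref{ridge}) take
\[
Xu=P_S(\epsilon-h_\emptyset)-\{\mu_i^*+\ip{f_i}{\epsilon-h_\emptyset}\}f_i .
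\]
If $(\mu_i^*+G_i)^2\le C'\bL$, the same estimates give $R_{S\setminus\{i\}}-R_S\le(\mu_i^*+G_i)^2+C$. Using $\log(1+x)\le x$ and (\ref{det}),
\begin{equation}\label{drop}
\Omega_{S\setminus\{i\}}\ge C^{-1}e^{L-(\mu_i^*+G_i)^2/2}\qquad\text{if }(\mu_i^*+G_i)^2\le C'\bL .
\end{equation}

\emph{A variance bound.} For jointly normal standard variables with correlation matrix $\Gamma$ and square-integrable functions $F_j$, we have the standard inequality
\begin{equation}\label{var}
\Var\sum_jF_j(G_j)\le\|\Gamma\|\sum_j\Var F_j(G_j).
\end{equation}
To see this, expand in Hermite polynomials. The terms of degree $l\ge1$ have as correlation matrix the entrywise power $\Gamma^{\circ l}$. By the Schur product theorem, $(\|\Gamma\|I-\Gamma)\circ\Gamma^{\circ(l-1)}\ge0$, so $\|\Gamma^{\circ l}\|\le\|\Gamma\|$.

(a) We may assume $q\ge1$. Let
\[
J=\sum_{j\notin S}e^{G_j^2/2}I\{G_j^2\le\alpha\log(eq)\}.
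\]
Then $EJ=q\sqrt{2\alpha\log(eq)/\pi}$. By (\ref{var}), $\Var J\le Cq^{1-\alpha}(eq)^{\alpha/2}EJ\le C(EJ)^2$. By the Paley--Zygmund inequality, $\Pr(J\ge EJ/2)$ is bounded away from zero, by a bound that does not involve $t$. Choose $t$ large. Then (\ref{add}) shows that, with probability bounded away from zero,
\[
\inf_{c_1,\ldots,c_p}\sum_{\gamma\ne S}\Omega_\gamma\ge C^{-1}q\sqrt{\log(eq)}\,e^{-L}.
\]
The left side tends to zero in probability, so the right side tends to zero.

(b) Let $J=\sum_{i\in S}\min\{1,e^{L-(\mu_i^*+G_i)^2/2}\}$. The terms with $(\mu_i^*+G_i)^2>4\bL$ sum to at most $se^{L-2\bL}\to0$. By (\ref{drop}), and since $t$ is arbitrary, $J\to0$ in probability. The correlation matrix of the $G_i$ is that of $(X_S^\top X_S)^{-1}$ and has bounded norm. So (\ref{var}) gives $\Var J\le C\,EJ$, and
\[
\Pr(J\ge EJ/2)\ge\frac{EJ}{4(EJ+C)} .
\]
This forces $EJ=\sum_{i\in S}\Psi(\mu_i^*,L)\to0$.\qed

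\medskip\noindent{\bf Proof of Corollary \ref{cor:iff}.}
By Proposition \ref{prop}, Assumption \ref{A1} holds with $m=p$ and with $L-C$ and $L+C$ in place of $\ell$ and $L$. Also $\Psi(\mu,L+C)\le e^C\Psi(\mu,L)$. By Remark \ref{rem:ass}, the other assumptions hold with $\zeta=1$ and $M=q$. Theorem \ref{thm:suff} gives sufficiency in (a) and (c).

The hypotheses of Theorem \ref{thm:nec} hold for every sequence in the class, with $\|\Gamma\|\le\bar\varphi/\varphi$. This gives (b). If $X^\top X=n\varphi I_p$, then $\mu_i^*=\sqrt{n\varphi}\,|\beta_i^0|/\sigma_0$, which gives necessity in (c). Taking all nonzero coefficients equal to $\psi$ gives necessity in (a).\qed

\medskip\noindent{\bf Proof of Corollary \ref{cor:high}.}
Let $\kappa\to\infty$ so slowly that $\kappa\le\bL$, $\kappa^3+1\le K_n$, $\kappa m\log p=O(n)$ and $\kappa\|\beta^0\|^2=O(n\lphi)$. Then Assumptions \ref{A2}--\ref{A4} hold with $\zeta=\bL/\kappa=o(\log p)$. Take all $\mu_i$ equal to $\mu=(1+\eta)(\lambda+\sqrt{2\log s})$. By (\ref{Psiform}), $s\Psi(\mu,L)\le Ce^{-\eta^2L}$ if $\mu\le2\lambda$, and $s\Psi(\mu,L)\le se^{-L}\le p^{-\eta}$ otherwise. Thus both terms in braces in (\ref{suff}) are bounded by a negative power of $p$, and Theorem \ref{thm:suff} applies.\qed

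\medskip\noindent{\bf Proof of Theorem \ref{thm:g}.}
(i) Here $L=\frac12\log n+O(1)$ and $\mu^2\ge C^{-1}\sqrt n\log n$, so the signal condition holds. Also $q\sqrt{\log(eq)}\,e^{-L}\asymp n^{r-1/2}\sqrt{\log n}$. The first claim follows from (\ref{mix}) and Theorems \ref{thm:suff} and \ref{thm:nec}, whose hypotheses are verified as in Corollary \ref{cor:iff}.

For the second claim, take $r'\in(1/2,r)$. Let $J$ count the $j\notin S$ with $2r'\log n\le G_j^2\le4\log n$. Then $EJ\to\infty$, and $\Var J\le C\,EJ$ by (\ref{var}). So such a $j$ exists with probability tending to one. On $\mathcal E_0$, (\ref{add}) and (\ref{mix}) give $\Omega_{S\cup\{j\}}\ge n^{r'-1/2}/C$. Since $t$ is arbitrary, the claim follows.

(ii) Put $\psi=n^{-1/4}\sqrt{\log n}$ and $R_\infty=\sigma_0^{-2}+\|(I_n-P_S)\epsilon\|^2$. By orthogonality, $R_S=R_\infty+\|P_Sy\|^2/(1+nc)$. Hence $\pi(dc\mid S,Z)$ has a density on $[0,1]$ proportional to
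\[
(1+nc)^{-3/2}\Big\{1+\frac{\|P_Sy\|^2}{(1+nc)R_\infty}\Big\}^{-N/2}.
\]
With probability tending to one, $\|P_Sy\|^2\le Cn\psi^2$ and $R_\infty\ge n/2$. The second factor is then at most one everywhere, and at least $1/C$ for $c\in[\psi^2,2\psi^2]$. The integrals of $(1+nc)^{-3/2}$ over $[\psi^2,2\psi^2]$ and over $[2\psi^2,1]$ are both of order $n^{-3/2}\psi^{-1}$. So the interval $[0,2\psi^2]$ has posterior mass at least $1/C$.

Since $R_{S\cup\{j\}}\le R_S$, we have $\Omega_{S\cup\{j\}}(c)\ge(1+nc)^{-1/2}$. By (\ref{mix}),
\[
\sum_{j\notin S}\Omega_{S\cup\{j\}}\ge\frac{q}{C\sqrt{1+2n\psi^2}}\asymp\frac{n^{r-1/4}}{\sqrt{\log n}}\to\infty.\qed
\]

\vspace{6mm}
\noindent{\large\bf References}
\begin{description}
\item Butucea, C., Ndaoud, M., Stepanova, N. A. and Tsybakov, A. B. (2018). Variable selection with Hamming loss. {\it Ann. Statist.} {\bf 46}, 1837--1875.

\item Castillo, I., Schmidt-Hieber, J. and van der Vaart, A. (2015). Bayesian linear regression with sparse priors. {\it Ann. Statist.} {\bf 43}, 1986--2018.

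\item Frieze, A. and Kannan, R. (1999). Quick approximation to matrices and applications. {\it Combinatorica} {\bf 19}, 175--220.

\item Gao, Z. and Stoev, S. (2020). Fundamental limits of exact support recovery in high dimensions. {\it Bernoulli} {\bf 26}, 2605--2638.

\item George, E. I. and McCulloch, R. E. (1993). Variable selection via Gibbs sampling. {\it J. Amer. Statist. Assoc.} {\bf 88}, 881--889.

\item Guo, Y., Zhu, Z. and Fan, J. (2020). Best subset selection is robust against design dependence. Preprint.

\item Ji, P. and Jin, J. (2012). UPS delivers optimal phase diagram in high-dimensional variable selection. {\it Ann. Statist.} {\bf 40}, 73--103.

\item Jiang, B. and Sun, Q. (2019). Bayesian high-dimensional linear regression with generic spike-and-slab priors. arXiv:1912.08993.

\item Narisetty, N. N. and He, X. (2014). Bayesian variable selection with shrinking and diffusing priors. {\it Ann. Statist.} {\bf 42}, 789--817.

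\item Rognon-Vael, P., Rossell, D. and Zwiernik, P. (2025). Improving variable selection properties with data integration and transfer learning. arXiv:2502.15584.

\item Rossell, D. (2022). Concentration of posterior model probabilities and normalized $L_0$ criteria. {\it Bayesian Anal.} {\bf 17}, 565--591.

\item Shang, Z. and Clayton, M. K. (2011). Consistency of Bayesian linear model selection with a growing number of parameters. arXiv:1102.0826.

\item Shang, Z. and Li, P. (2013). Bayesian ultrahigh-dimensional screening via MCMC. arXiv:1302.1154.

\item Yang, Y., Wainwright, M. J. and Jordan, M. I. (2016). On the computational complexity of high-dimensional Bayesian variable selection. {\it Ann. Statist.} {\bf 44}, 2497--2532.

\item Zhang, Y., Liu, W. and Yang, Y. (2026). A unified descriptive-complexity framework for model selection under correlated designs. arXiv:2608.26618.
\end{description}
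\end{document}
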